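\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfnabla}{\boldsymbol{\nabla}}
\newcommand{\Bf}{\mathcal{B}_f}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Tcyl}{\mathcal{T}^{\mathrm{cyl}}}
\newcommand{\Pfp}{\mathcal{P}_{\mathrm{fp}}}
\newcommand{\Psss}{\mathcal{P}_{\mathrm{fpsss}}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\dual}[1]{\langle #1\rangle_{V',V}}
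\newcommand{\nrm}[1]{\|#1\|_{L^2}}

\title[A short proof of the minimax formula for the 3D NSE]{A short proof of the minimax formula for ensemble averages of statistically stationary three-dimensional Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bronzi, Mondaini, and Rosa recently showed that the largest ensemble average of a flow quantity, among the Foias-Prodi stationary statistical solutions of the three-dimensional Navier-Stokes equations, is the value of a minimax problem over test functionals and pairs of velocity fields. We give a short proof of their theorem, including the attainment of both maxima. It rests on two lemmas. The first conditions a measure on the kinetic energy and finds, by multiplying two inequalities, one or two fields that do at least as well as the measure. The second obtains the maximizing statistical solution from one application of the Hahn-Banach theorem. The proof uses no topology on measures or on test functionals, and no extreme points.
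\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A statistically stationary flow is described by a probability measure $\mu$ on the space of velocity fields, and the mean value of a quantity $\phi$, such as the kinetic energy, is the integral of $\phi$ against $\mu$. If the equation of motion is $\bfu_t=\bfF(\bfu)$, stationarity means that
\begin{equation}\label{gPsi}
  g_\Psi(\bfu)=\dual{\bfF(\bfu),\bfD\Psi(\bfu)}
\end{equation}
has mean zero for every test functional $\Psi$. Any upper bound for $\phi+g_\Psi$ therefore bounds the mean of $\phi$, and one may optimize over $\Psi$; see \cite{CGHP2014}.

Tobasco, Goluskin, and Doering \cite{TGD2018} proved that this method is sharp for ordinary differential equations, and Rosa and Temam \cite{RT2022} did the same for the two-dimensional Navier-Stokes equations (NSE). In three dimensions, the natural measures are the Foias-Prodi stationary statistical solutions \cite{Foias73,FMRT2001}, which are subject also to a family of energy inequalities. For these, Bronzi, Mondaini, and Rosa \cite[Theorem 5.1]{BMR2026} found the sharp formula
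\begin{equation}\label{introformula}
  \max_\mu\int\phi\,\rmd\mu=\inf_\Psi\max_{(\bfu_1,\bfu_2,\theta_1,\theta_2)\in\Bf}\;\sum_{i=1}^2\theta_i\{\phi(\bfu_i)+g_\Psi(\bfu_i)\},
\end{equation}
where $\Bf$ consists of weighted pairs of fields with equal energy whose mean dissipation does not exceed their mean energy input (Definition~\ref{defBf}).

Their proof, the only one we know of, studies the set of measures that satisfy the energy inequalities. Compactness of this set and continuity of the relevant integrals are obtained from the Prokhorov, Portmanteau, and Tietze theorems. Sion's minimax theorem and Bauer's maximum principle then reduce the problem to the extreme points of the set, and these are classified with the help of a theorem of Dubins.

Our aim is to prove \eqref{introformula} directly. We start from its right hand side and regard
\[
  M(g)=\sup_{\Bf}\;\{\theta_1g(\bfu_1)+\theta_2g(\bfu_2)\}
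\]
as a sublinear functional of $g$. The formula then splits into two statements about stationary statistical solutions:
\begin{align*}
  \int\phi\,\rmd\mu&\le\inf_\Psi M(\phi+g_\Psi)\quad\text{for every }\mu&&\text{\scriptsize(condition on the energy)}\\
  \int\phi\,\rmd\mu&=\inf_\Psi M(\phi+g_\Psi)\quad\text{for some }\mu&&\text{\scriptsize(Hahn-Banach theorem).}
\end{align*}
Each follows from one short lemma. The same two lemmas, applied without the auxiliary term, show that the supremum defining $M$ is attained, so that no separate compactness argument is needed.

The theorem itself is due to \cite{BMR2026}, as are the insights that the energy inequalities act shell by shell and that the mean enstrophy bound provides tightness. The techniques we use also have precedents. The double integral in Lemma~\ref{lemtwopoint} comes from the classical representation of a centered distribution as a mixture of centered two-point distributions, familiar from the Skorokhod embedding; see \cite{Durrett2019,Pinelis2009}. Hahn-Banach proofs of duality formulas for invariant measures are known in ergodic optimization; see \cite[Section 1]{Bochi2018} and the references there, and \cite{GM2026} for a version with linear constraints. The combination of the Hahn-Banach, Dini, and Daniell-Stone theorems in Lemma~\ref{lemexistence} is standard in the representation theory of convex functionals; see Cheridito, Kupper, and Tangpi \cite{CKT2021}. Our contribution is to apply it to $M$, which inherits the energy inequalities from the pairs in $\Bf$ and passes them on to the representing measure. No result of the works cited in this paragraph is used in the proof.

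Section~\ref{secsetting} fixes the notation, and Section~\ref{secbackground} states the three textbook theorems we need. The lemmas are proved in Section~\ref{secprelim} and the formula in Section~\ref{secmain}. Section~\ref{secconclusions} contains some remarks.

\section{Mathematical setting}
\label{secsetting}

We keep the setting and, for the most part, the notation of \cite{BMR2026}.

\subsection{The three-dimensional Navier-Stokes equations}

Let $\Omega\subset\RR^3$ be a bounded domain. Let $H$ and $V$ be the closures, in $L^2(\Omega)^3$ and $H^1_0(\Omega)^3$, of the smooth divergence-free fields with compact support in $\Omega$. The norm in $V$ is $\nrm{\bfnabla\bfu}$, taken to be $+\infty$ on $H\setminus V$, and $V\subset H\subset V'$. Given $\nu>0$ and $\bff\in V'$, the NSE with no-slip boundary conditions read $\bfu_t=\bfF(\bfu)$, where, for $\bfu,\bfw\in V$,
\begin{equation}\label{defF}
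  \dual{\bfF(\bfu),\bfw}=\dual{\bff,\bfw}-\nu(\bfnabla\bfu,\bfnabla\bfw)_{L^2}+\int_\Omega(\bfu\cdot\bfnabla)\bfw\cdot\bfu\,\rmd\bfx.
\end{equation}

We need three classical facts \cite{FMRT2001,Temam1984}. First, closed balls of $V$ are compact in $H$, and a bounded sequence in $V$ that converges in $H$ converges weakly in $V$. Second, Ladyzhenskaya's inequality holds:
\begin{equation}\label{lady}
  \|\bfu\|_{L^4}\le C\nrm{\bfu}^{1/4}\nrm{\bfnabla\bfu}^{3/4}.
\end{equation}
Third, if $\lambda_j$ and $\bfe_j$ are the eigenvalues and orthonormal eigenfunctions of the Stokes operator and $P_k$ are the Galerkin projectors, then $\nrm{\bfnabla P_k\bfu}^2=\sum_{j\le k}\lambda_j(\bfu,\bfe_j)_{L^2}^2$ increases to $\nrm{\bfnabla\bfu}^2$.

For $\bfu\in V$, the excess of dissipation over energy input and its approximations are
\[
  \ell(\bfu)=\nu\nrm{\bfnabla\bfu}^2-\dual{\bff,\bfu},\qquad
  \ell_k(\bfu)=\nu\nrm{\bfnabla P_k\bfu}^2-\dual{\bff,\bfu}.
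\]
Thus $\ell_k\uparrow\ell$. By Young's inequality,
\begin{equation}\label{young}
  \nrm{\bfnabla\bfu}^2\le Z+\frac2\nu\,\ell(\bfu),\qquad\text{where }Z=\frac{\|\bff\|_{V'}^2}{\nu^2}.
\end{equation}

\subsection{Stationary statistical solutions}

The set $\Tcyl$ of \textbf{cylindrical test functionals} consists of the maps
\[
  \Psi(\bfu)=\psi(\dual{\bfu,\bfw_1},\dots,\dual{\bfu,\bfw_m}),
\]
with $m\ge1$, $\bfw_j\in V$, and profile $\psi\in\mathcal C^1_c(\RR^m)$. Their differentials are $\bfD\Psi(\bfu)=\sum_j\partial_j\psi(\cdots)\bfw_j$, and $g_\Psi$ is defined on $V$ by \eqref{gPsi}. By a \textbf{weight} we mean a bounded continuous function $\chi:[0,\infty)\to[0,\infty)$.

\begin{definition}
A \textbf{Foias-Prodi stationary statistical solution} is a Borel probability measure $\mu$ on $H$ such that
\begin{subequations}
\begin{align}
  &\int_H\nrm{\bfnabla\bfu}^2\,\rmd\mu(\bfu)<\infty,\label{enstrophy}\\
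  &\int_H\chi(\nrm{\bfu}^2)\,\ell(\bfu)\,\rmd\mu(\bfu)\le0\quad\text{for every weight }\chi,\label{dissipation}\\
  &\int_Hg_\Psi(\bfu)\,\rmd\mu(\bfu)=0\quad\text{for every }\Psi\in\Tcyl.\label{liouville}
\end{align}
\end{subequations}
For a Borel set $B\subset H$, we write $\Psss(B)$ for the set of such solutions carried by $B$, and $\Pfp(B)$ for the set of Borel probability measures carried by $B$ that satisfy \eqref{enstrophy} and \eqref{dissipation}.
\end{definition}

Condition \eqref{dissipation} is the one in \cite{BMR2026}, since the weights are exactly the derivatives of the nonnegative, non-decreasing $\mathcal C^1$ functions with bounded derivative.

\subsection{Pairs of velocity fields}

From now on, $B$ is a weakly compact subset of $H$, so that it is closed and bounded. We give $X=B\cap V$ the metric of $H$. The sets
\[
  K_R=\{\bfu\in X;\;\nrm{\bfnabla\bfu}\le R\}
\]
are compact and exhaust $X$. Hence $X$ is a Borel subset of $H$, and it carries every measure in $\Pfp(B)$.

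\begin{definition}\label{defBf}
The set $\Bf$ consists of the quadruples $(\bfu_1,\bfu_2,\theta_1,\theta_2)$, with $\bfu_1,\bfu_2\in X$, of one of the following two kinds:
\begin{enumerate}
  \item $\bfu_1=\bfu_2$, $(\theta_1,\theta_2)=(1,0)$, and $\ell(\bfu_1)\le0$;
  \item $\nrm{\bfu_1}=\nrm{\bfu_2}$, $\ell(\bfu_1)<0<\ell(\bfu_2)$, $\theta_1,\theta_2>0$, $\theta_1+\theta_2=1$, and $\theta_1\ell(\bfu_1)+\theta_2\ell(\bfu_2)=0$.
\end{enumerate}
For any $g:X\to\RR$, we set $M(g)=\sup_{\Bf}\{\theta_1g(\bfu_1)+\theta_2g(\bfu_2)\}$, with $\sup\emptyset=-\infty$.
\end{definition}

Suppose $\Bf\ne\emptyset$. Then $M$ is monotone and sublinear, and $M(a)=a$ for constants $a$. In each quadruple the two fields have the same energy and $\theta_1\ell(\bfu_1)+\theta_2\ell(\bfu_2)\le0$. With \eqref{young}, this gives
\begin{equation}\label{Mbounds}
  M\big(\chi(\nrm{\cdot}^2)\,\ell\big)\le0\quad\text{for every weight }\chi,\qquad M\big(\nrm{\bfnabla\,\cdot\,}^2\big)\le Z.
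\end{equation}

\section{Background results}
\label{secbackground}

The first result is the usual extension theorem, applied to the map $t\phi\mapsto tp(\phi)$. The second is \cite[Theorem 4.5.2]{Dudley2002}. The third is the existence of conditional distributions; see \cite[Theorem 5.3.1]{AGS2008}.

\begin{theorem}[Hahn-Banach]\label{thmHB}
If $p$ is a real-valued sublinear functional on a real vector space and $\phi$ is a vector in that space, then there is a linear functional $\Lambda\le p$ with $\Lambda(\phi)=p(\phi)$.
\end{theorem}

\begin{theorem}[Daniell-Stone]\label{thmDS}
Let $\calG$ be a vector lattice of real functions on a set, containing the constants. Let $\Lambda$ be a positive linear functional on $\calG$, with $\Lambda(1)=1$, such that $\Lambda(g_n)\to0$ whenever $g_n\downarrow0$ pointwise. Then there is a probability measure $\mu$, on the $\sigma$-algebra generated by $\calG$, such that every $g\in\calG$ is integrable and $\Lambda(g)=\int g\,\rmd\mu$.
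\end{theorem}

\begin{theorem}[Disintegration]\label{thmdis}
Let $\mu$ be a Borel probability measure on a Borel subset $X$ of a Polish space, and let $\rho$ be its image under a Borel map $E:X\to[0,\infty)$. Then there are Borel probability measures $\mu_e$ on $X$, carried by $\{E=e\}$ for $\rho$-almost every $e$, with the following property. Every $\mu$-integrable Borel function $g$ is $\mu_e$-integrable for $\rho$-almost every $e$, and $\int g\,\rmd\mu=\int\big(\int g\,\rmd\mu_e\big)\,\rmd\rho(e)$.
\end{theorem}

\section{Preliminaries}
\label{secprelim}

\subsection{A space of observables}

Let $\calG$ be the set of functions $g:X\to\RR$ whose restriction to each $K_R$ is continuous and such that, for every $\varepsilon>0$, there is $R$ with
\begin{equation}\label{growth}
  |g(\bfu)|\le\varepsilon\nrm{\bfnabla\bfu}^2\quad\text{on }X\setminus K_R.
\end{equation}
This is a vector lattice of Borel functions. It contains the bounded continuous functions, so it generates the Borel $\sigma$-algebra of $X$. Each $g\in\calG$ satisfies $|g|\le C+\nrm{\bfnabla\,\cdot\,}^2$ for some $C$. Hence $g$ is integrable for every measure in $\Pfp(B)$ and, by \eqref{Mbounds}, $M(g)$ is finite if $\Bf\neq\emptyset$.

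\begin{lemma}\label{lemG}
The space $\calG$ contains every $\phi:X\to\RR$ that is continuous for the weak topology of $V$ and satisfies
\begin{equation}\label{subquadratic}
  |\phi(\bfu)|\le C_0+C_1\nrm{\bfnabla\bfu}^{2-\delta}
\end{equation}
for some $C_0,C_1\ge0$ and $0<\delta\le2$. It contains $\chi(\nrm{\cdot}^2)\,\ell_k$, for every weight $\chi$ and every $k$. Moreover, $\{g_\Psi|_X;\;\Psi\in\Tcyl\}$ is a linear subspace of $\calG$.
\end{lemma}

\begin{proof}
A sequence converging in $K_R$ converges strongly in $H$, weakly in $V$, and, by \eqref{lady}, strongly in $L^4$. In view of \eqref{defF}, all the functions in the statement are therefore continuous on $K_R$. Since $B$ is bounded in $H$, they all satisfy \eqref{subquadratic}, with exponent $1$ for $\chi\ell_k$ and, by \eqref{lady}, exponent $3/2$ for $g_\Psi$. This implies \eqref{growth}.

A linear combination of two cylindrical test functionals has a $\mathcal C^1$ profile in the joint variables, though not necessarily one with compact support. Multiply this profile by a smooth cutoff equal to $1$ near the bounded image of $B$. The result is an element of $\Tcyl$ with the same differential on $B$, which proves the last claim.
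\end{proof}

\subsection{From measures to pairs}

\begin{lemma}\label{lemtwopoint}
Let $\mu\in\Pfp(B)$ and let $g:X\to\RR$ be a $\mu$-integrable Borel function. Then there is $(\bfu_1,\bfu_2,\theta_1,\theta_2)\in\Bf$ such that
\[
  \theta_1g(\bfu_1)+\theta_2g(\bfu_2)\ge\int g\,\rmd\mu.
\]
\end{lemma}

\begin{proof}
Subtracting a constant, we assume $\int g\,\rmd\mu=0$. Disintegrate $\mu$ with respect to $E(\bfu)=\nrm{\bfu}^2$, as in Theorem~\ref{thmdis}. Condition \eqref{dissipation} says that $\int\chi(e)\big(\int\ell\,\rmd\mu_e\big)\,\rmd\rho(e)\le0$ for every weight $\chi$, so $\int\ell\,\rmd\mu_e\le0$ for $\rho$-almost every $e$. Also, $\int g\,\rmd\mu_e\ge0$ on a set of positive $\rho$-measure. We can thus fix $e$ such that $\sigma=\mu_e$ is carried by the shell $S=\{E=e\}$, both $\ell$ and $g$ are $\sigma$-integrable, and
\begin{equation}\label{oneshell}
  \int_S\ell\,\rmd\sigma\le0\le\int_Sg\,\rmd\sigma.
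\end{equation}

Let $S_-=S\cap\{\ell\le0\}$ and $S_+=S\cap\{\ell>0\}$. If $g(\bfu)\ge0$ for some $\bfu\in S_-$, we take $(\bfu,\bfu,1,0)$. Suppose then that $g<0$ on $S_-$. The first inequality in \eqref{oneshell} forces $\sigma(S_-)>0$, and the second then forces $\sigma(S_+)>0$. So \eqref{oneshell} becomes
\[
  -\int_{S_-}\ell\,\rmd\sigma\ge\int_{S_+}\ell\,\rmd\sigma>0,\qquad
  \int_{S_+}g\,\rmd\sigma\ge-\int_{S_-}g\,\rmd\sigma>0.
\]
Multiplying these two inequalities, we obtain
\[
  \int_{S_-}\int_{S_+}\big\{\ell(\bfu_2)g(\bfu_1)-\ell(\bfu_1)g(\bfu_2)\big\}\,\rmd\sigma(\bfu_2)\,\rmd\sigma(\bfu_1)\ge0.
\]
Hence the integrand is nonnegative at some $(\bfu_1,\bfu_2)\in S_-\times S_+$. Since $\ell(\bfu_2)g(\bfu_1)<0$, we must have $\ell(\bfu_1)\neq0$, that is, $\ell(\bfu_1)<0$. With
\[
  \theta_1=\frac{\ell(\bfu_2)}{\ell(\bfu_2)-\ell(\bfu_1)},\qquad\theta_2=\frac{-\ell(\bfu_1)}{\ell(\bfu_2)-\ell(\bfu_1)},
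\]
the quadruple belongs to $\Bf$, and $\theta_1g(\bfu_1)+\theta_2g(\bfu_2)\ge0$.
\end{proof}

\subsection{From pairs to measures}

\begin{lemma}\label{lemexistence}
Let $\phi\in\calG$ and let $\calW$ be a linear subspace of $\calG$. If $c=\inf_{h\in\calW}M(\phi+h)>-\infty$, then there is $\mu\in\Pfp(B)$ such that
\[
  \int\phi\,\rmd\mu=c\qquad\text{and}\qquad\int h\,\rmd\mu=0\quad\text{for all }h\in\calW.
\]
\end{lemma}

\begin{proof}
The hypothesis implies $\Bf\ne\emptyset$, so $M$ is finite on $\calG$. For $g\in\calG$, set
\[
  p(g)=\inf_{h\in\calW}M(g+h).
\]
Then $c-M(\phi-g)\le p(g)\le M(g)$, so $p$ is finite. It is sublinear because $M$ is sublinear and $\calW$ is a vector space. Theorem~\ref{thmHB} gives a linear functional $\Lambda\le p\le M$ with $\Lambda(\phi)=c$. It vanishes on $\calW$, since $p(\pm h)\le M(0)=0$ for $h\in\calW$. From $\Lambda\le M$ we get $\Lambda(\pm1)\le\pm1$, and $\Lambda(g)\le0$ for $g\le0$. Thus $\Lambda(1)=1$ and $\Lambda$ is positive.

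Let $g_n\downarrow0$ in $\calG$ and let $\varepsilon>0$. Choose $R$ so that \eqref{growth} holds for $g_1$, and hence for every $g_n$. By Dini's theorem, $g_n\le\varepsilon$ on the compact set $K_R$ for large $n$. For such $n$, we have $g_n\le\varepsilon(1+\nrm{\bfnabla\,\cdot\,}^2)$ on all of $X$, and \eqref{Mbounds} gives
\[
  0\le\Lambda(g_n)\le M(g_n)\le\varepsilon(1+Z).
\]
So Theorem~\ref{thmDS} applies, and $\Lambda$ is the integral against a Borel probability measure $\mu$ on $X$, which we view as a measure on $H$.

It remains to see that $\mu\in\Pfp(B)$. Let $\chi$ be a weight, evaluated at $\nrm{\bfu}^2$. By Lemma~\ref{lemG} and \eqref{Mbounds},
\[
  \int\chi\ell_k\,\rmd\mu=\Lambda(\chi\ell_k)\le M(\chi\ell_k)\le M(\chi\ell)\le0.
\]
By monotone convergence, $\chi\ell$ is integrable and \eqref{dissipation} holds. The case $\chi=1$, together with \eqref{young}, gives \eqref{enstrophy}.
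\end{proof}

\section{Main result}
\label{secmain}

\begin{theorem}[Bronzi, Mondaini, and Rosa]\label{thmmain}
Let $\Omega\subset\RR^3$ be a bounded domain, $\nu>0$, and $\bff\in V'$. Let $B\subset H$ be weakly compact, with $\Psss(B)\ne\emptyset$. Let $\phi:B\cap V\to\RR$ be continuous for the weak topology of $V$ and satisfy \eqref{subquadratic} or, more generally, let $\phi\in\calG$. Then
\begin{multline}\label{formula}
  \max_{\mu\in\Psss(B)}\int_H\phi(\bfu)\,\rmd\mu(\bfu)\\
  =\inf_{\Psi\in\Tcyl}\;\max_{(\bfu_1,\bfu_2,\theta_1,\theta_2)\in\Bf}\;\sum_{i=1}^2\theta_i\big\{\phi(\bfu_i)+\dual{\bfF(\bfu_i),\bfD\Psi(\bfu_i)}\big\},
\end{multline}
and both maxima are attained.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemG}, $\phi\in\calG$ and $\calW=\{g_\Psi|_X;\;\Psi\in\Tcyl\}$ is a linear subspace of $\calG$. Let $c=\inf_{\Psi\in\Tcyl}M(\phi+g_\Psi)$.

\textbf{Step 1 (upper bound):} For $\mu\in\Psss(B)$ and $\Psi\in\Tcyl$, equation \eqref{liouville} and Lemma~\ref{lemtwopoint} give
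\[
  \int\phi\,\rmd\mu=\int(\phi+g_\Psi)\,\rmd\mu\le M(\phi+g_\Psi).
\]
Hence $\int\phi\,\rmd\mu\le c$. In particular, $c>-\infty$.

\textbf{Step 2 (the bound is attained):} Lemma~\ref{lemexistence} gives $\mu\in\Pfp(B)$ with $\int\phi\,\rmd\mu=c$ and $\int g_\Psi\,\rmd\mu=0$ for every $\Psi$. The last property is \eqref{liouville}, so $\mu\in\Psss(B)$. The maximum on the left of \eqref{formula} thus exists and equals $c$.

\textbf{Step 3 (the inner maximum is attained):} Fix $\Psi$ and let $g=\phi+g_\Psi$, so that $M(g)\ge c>-\infty$. Lemma~\ref{lemexistence}, applied to $g$ and the subspace $\{0\}$, gives $\mu\in\Pfp(B)$ with $\int g\,\rmd\mu=M(g)$. Lemma~\ref{lemtwopoint} then gives a quadruple in $\Bf$ with $\theta_1g(\bfu_1)+\theta_2g(\bfu_2)\ge M(g)$. So the supremum defining $M(g)$ is a maximum, and the right hand side of \eqref{formula} is $c$.
\end{proof}

As in \cite{BMR2026}, one choice of $B$ captures all stationary statistical solutions.

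\begin{corollary}
Let $B$ be the closed ball of $H$ centered at the origin with radius $r_0=\|\bff\|_{V'}/(\nu\lambda_1^{1/2})$. Then \eqref{formula} holds, for every $\phi\in\calG$, with $\Psss(H)$ on the left hand side.
\end{corollary}

\begin{proof}
By the Poincar\'e inequality, $\ell>0$ on $V\setminus B$. Taking in \eqref{dissipation} a weight that is positive exactly on $(r_0^2,\infty)$, we find $\Psss(H)=\Psss(B)$. This set is not empty: there is a steady state $\bfu\in V$ \cite[Chapter II]{Temam1984}, and it satisfies $\bfF(\bfu)=0$ and $\ell(\bfu)=0$, so that $\delta_\bfu\in\Psss(H)$.
\end{proof}

\section{Concluding remarks and perspectives}
\label{secconclusions}

\subsection{Relation to the original proof}

Lemma~\ref{lemtwopoint} takes the place of Bauer's principle and of the classification of the extreme points of $\Pfp(B)$. That classification is a separate result of \cite{BMR2026}, which we neither use nor reprove. Lemma~\ref{lemexistence} takes the place of Sion's theorem, of the selection principle, and of the compactness and continuity results for spaces of measures. The nonlinear term enters the proof of Theorem~\ref{thmmain} only through Lemma~\ref{lemG}.

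\subsection{Sets carrying no stationary statistical solution}

The hypothesis $\Psss(B)\ne\emptyset$ served only to ensure $c>-\infty$. Steps 1 and 2 show that the two conditions are equivalent. Taking $\phi=0$, we see that a weakly compact set $B$ carries no stationary statistical solution if and only if $M(g_\Psi)<0$ for some $\Psi\in\Tcyl$.

\subsection{Lower bounds for the enstrophy}

It is remarked in \cite{BMR2026} that \eqref{formula} extends to $\phi(\bfu)=-\nrm{\bfnabla\bfu}^2$. The present proof covers this case with one change. The functions $\phi_k(\bfu)=-\nrm{\bfnabla P_k\bfu}^2$ belong to $\calG$ and decrease to $\phi$. In Lemma~\ref{lemexistence}, $p$ is still finite, since $p(g)\ge c-M(\phi_1-g)$, and $p\ge c$ on the convex set $D=\{g\in\calG;\;g\ge\phi\}$. We use the Mazur-Orlicz form of the Hahn-Banach theorem \cite[Lemma 1.6]{Simons2008}: for a real-valued sublinear $p$ and a non-empty convex set $D$, there is a linear $\Lambda\le p$ with $\inf_D\Lambda=\inf_Dp$. The rest of the proof of the lemma gives $\mu\in\Pfp(B)$ that annihilates $\calW$ and satisfies $\int\phi_k\,\rmd\mu\ge c$ for all $k$. By monotone convergence, $\int\phi\,\rmd\mu\ge c$. The same argument applies to $\phi+g_\Psi$, and this inequality is all that Steps 2 and 3 require.

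\end{document}
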